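# A necessary and sufficient condition for Kähler uplifted de Sitter vacua on arbitrary Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rummel and Westphal found a sufficient condition for Kähler uplifted de Sitter vacua with one Kähler modulus. They extended it to 'swiss cheese' manifolds and expected the mechanism to work on every Calabi–Yau threefold with negative Euler number. We establish this expectation in the same effective supergravity. At large volume we derive a necessary and sufficient condition for any $h^{1,1}$ and any intersection numbers. It contains a new geometric obstruction, which the one-modulus condition does not detect. We then solve a class of these models exactly in the $\alpha'^3$ correction and in the condensates, including the full Kähler moduli spectrum. With two condensates per divisor the obstruction disappears on every manifold, for all $0<\hat\xi/2\mathcal V\le 1/5$. The vacua survive the inclusion of the dilaton and the complex structure moduli, with moduli-dependent prefactors. As in the original work, the condensates are an input.

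## 1 Introduction & Motivation

A string compactification that describes an accelerating universe must give masses to its moduli at positive vacuum energy. In type IIB orientifolds, fluxes fix the dilaton and the complex structure [2], while the Kähler moduli require quantum effects. In the KKLT [3] and Large Volume [4] scenarios these effects produce an anti-de Sitter vacuum, which a separate sector then lifts. The anti-brane version has led to many explicit candidate vacua [5].

'Kähler uplifting' [6, 7] needs no separate sector. It balances gaugino condensation against the $\alpha'^3$ correction of [8]. For $h^{1,1}=1$, Rummel and Westphal [1] (see also [9]) reduced the existence of a de Sitter (dS) vacuum at leading order to a window $3.65<C<3.89$ for one combination $C$ of the parameters. They argued for an extension to swiss cheese manifolds, and stated the expectation that the mechanism works whenever $\chi<0$.

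Later work gave a global two-modulus model [10] and racetrack versions with one modulus or a swiss cheese volume [11]. General geometries have been treated by a master formula for the potential and by numerical searches, which reach $h^{1,1}\le6$ [12, 13]. We know of no analytic criterion for a general intersection form. The difficulty is that the volume is only an implicit function of the chiral coordinates. We avoid this by computing all variations in the cohomology ring.

Several ideas we use are due to others. Bobkov, Braun, Kumar and Raby [14] showed that one condensate on an ample divisor fixes all Kähler saxions in KKLT. Choosing the vacuum first and reconstructing the superpotential is the method of [15, 16], and we use the sGoldstino sum rule of [15]. A one-field truncation with a computable transverse spectrum was found in the complex structure sector in [17].

In section 2 we derive the necessary and sufficient condition at large volume. Section 3 gives exact solutions at finite volume and proves existence for every $\chi<0$. Section 4 includes the remaining moduli, and section 5 works out two examples. We conclude in section 6, where we also state the limits of these results.

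## 2 'Kähler uplifting' with arbitrary intersection numbers

We consider an O3/O7 orientifold of a Calabi–Yau threefold with $h^{1,1}_-=0$. Its effective theory is

$$K=-2\ln\Big(\mathcal V+\frac{\hat\xi}{2}\Big)+K_0(\phi),\qquad W=W_{\rm flux}(\phi)+\sum_{i=1}^nA_i(\phi)\,e^{-a_iT_i}.\tag{2.1}$$

Here $\phi$ stands for the dilaton $S$ and the complex structure moduli, and $K_0=-\ln(S+\bar S)+K_{c.s.}$. The $i$-th condensate lives on an effective divisor $D_i$ and has $a_i=2\pi/N_i$. We call the dual Coxeter number $N_i$ its rank. Writing intersection numbers as products,

$$\mathcal V=\frac{J^3}{6},\qquad \tau_i={\rm Re}\,T_i=\frac{D_iJ^2}{2},\qquad \hat\xi=-\frac{\zeta(3)\,\chi}{2(2\pi)^3}({\rm Re}\,S)^{3/2}>0 .$$

We also define $x_i=a_i\tau_i$ and $\delta=\hat\xi/2\mathcal V$.

Until section 4 the fields $\phi$ are frozen at a point $\phi_0$ with $DW_{\rm flux}=0$ and $W_{\rm flux}=W_0\ne0$. A *vacuum* is a critical point inside the Kähler cone with positive definite Hessian. Axions on which $W$ does not depend are exactly flat and are divided out.

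### 2.1 Approximating the scalar potential in the large volume limit

The regime of [1] is the limit $\epsilon\to0$ of

$$a_i\to\epsilon^{2/3}a_i,\qquad A_i\to\epsilon A_i,\qquad T_i\to\epsilon^{-2/3}T_i .\tag{2.2}$$

This keeps the $x_i$ and the shape of the manifold fixed, and sends $\delta\to\epsilon\delta$. The no-scale identity $K^{i\bar\jmath}K_{\bar\jmath}=-2\tau_i$ gives the leading potential

$$V_1=\frac{e^{K_0}}{\mathcal V^2}\Big[\frac{3\delta}{2}|W_0|^2+4\sum_ix_i\,{\rm Re}\big(\overline W_0A_ie^{-a_iT_i}\big)\Big]=\frac{3\hat\xi e^{K_0}|W_0|^2}{4\mathcal V^3}\Big(1-\sum_i{\rm Re}\,\omega_i\Big),\tag{2.3}$$

where

$$\omega_i=-\frac{8x_i}{3\delta}\,\frac{A_ie^{-a_iT_i}}{W_0}.\tag{2.4}$$

To differentiate $V_1$ we need the variations of $\mathcal V$. By the hard Lefschetz theorem, every variation of the class $\tau=J^2/2$ has the form

$$\dot\tau=J\dot J=\lambda\,\tau+J\eta,\qquad \dot J=\tfrac{\lambda}{2}J+\eta,\qquad J^2\eta=0 .$$

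Thus $\lambda$ changes the size and the primitive class $\eta$ changes the shape. Define

$$u_i=\frac{\dot\tau_i}{\tau_i}=\lambda+\frac{2D_iJ\eta}{D_iJ^2},\qquad Q(\eta)=-\frac{3J\eta^2}{J^3}.\tag{2.5}$$

The Hodge index theorem makes $Q$ positive definite. Let $\ell=\ln\mathcal V$. Along a straight line in $\tau$ we have $\dot\ell=J\dot\tau/2\mathcal V$, and hence

$$\dot\ell=\frac32\lambda,\qquad \ddot\ell=\frac{3J\dot J^2}{J^3}-\frac{9(J^2\dot J)^2}{(J^3)^2}=-\frac32\lambda^2-Q(\eta).\tag{2.6}$$

### 2.2 A necessary and sufficient condition for meta-stable de Sitter vacua

Let the $D_i$ be linearly independent, with one condensate each. The axions then rotate the phases of the $\omega_i$ independently. They are at a minimum exactly when all $\omega_i$ are real and positive, and they do not mix with the saxions there. Put $\Omega=\sum_i\omega_i$.

Each $\omega_i/\mathcal V$ is a constant times $x_ie^{-x_i}$. Its first and second variations, divided by its value, are $-(x_i-1)u_i$ and $x_i(x_i-2)u_i^2$. In units of the positive prefactor in (2.3),

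$$\dot V_1=\sum_i\omega_i(x_i-1)u_i-(3-2\Omega)\,\dot\ell .$$

Where this vanishes,

$$\ddot V_1=(4\Omega-3)\,\dot\ell^{\,2}-(3-2\Omega)\,\ddot\ell-\sum_i\omega_ix_i(x_i-2)u_i^2 .$$

Inserting (2.6), we find that **a point is a dS vacuum of $V_1$ if and only if**

$$\boxed{\begin{aligned}&\omega_i>0,\qquad \Omega<1,\qquad \sum_i\omega_i(x_i-1)\frac{D_i}{\tau_i}=(3-2\Omega)\frac{J}{2\mathcal V},\\ &\sum_i\omega_ix_i(x_i-2)\,u_i^2<(3-2\Omega)\,Q(\eta)+\Big(6\Omega-\frac94\Big)\lambda^2\quad\text{for all }(\lambda,\eta)\neq0 .\end{aligned}}\tag{2.7}$$

For linearly dependent divisors the same conditions are sufficient.

The criterion has a consequence that is independent of the manifold. Let $\bar x$ and ${\rm Var}(x)$ be the mean and variance of the $x_i$ with weights $\omega_i/\Omega$. Intersecting the class equation with $\tau$ gives $\Omega=9/(2\bar x+4)$. The inequality at $\eta=0$ then reads $2\bar x^2-3\bar x-10+2\,{\rm Var}(x)<0$. Every such dS vacuum therefore obeys

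$$\frac52<\bar x<x_+\equiv\frac{3+\sqrt{89}}4\simeq3.11 .\tag{2.8}$$

For $n=h^{1,1}$, eq. (2.7) also parametrizes all solutions. Choose the ranks and a Kähler class, and write

$$J=\sum_ic_iD_i,\qquad p_i=\frac{c_iD_iJ^2}{J^3},\qquad \sum_ip_i=1 .\tag{2.9}$$

The class equation becomes the linear system $\omega_i(x_i-1)=\frac32(3-2\Omega)p_i$. Its solution fixes $A_i/(\hat\xi W_0)$ through (2.4), and only the inequalities remain to be checked.

In particular, $x_i>1$ requires $c_i>0$. This fails for the blow-up divisors in the usual swiss cheese basis. The multi-modulus vacua of [1] evade this through terms quadratic in the $A_i$, which matter when the blow-up cycles shrink relative to $\mathcal V$ as $\delta\to0$. They are not part of the fixed-shape limit (2.2).

### 2.3 The condition in terms of microscopic parameters

Suppose all $c_i>0$. On primitive classes define

$$R(\eta)=\sum_ip_i\Big(\frac{2D_iJ\eta}{D_iJ^2}\Big)^2 .\tag{2.10}$$

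Let $r_\alpha\ge0$ be the $h^{1,1}-1$ eigenvalues of $R$ relative to $Q$, and let $r_{\max}$ be the largest. They are independent of the overall scale of $J$. They are all positive exactly when the $D_i$ span $H^{1,1}$. Note that $\sum_ip_iu_i=\lambda$, so $\sum_ip_iu_i^2=\lambda^2+R(\eta)$.

The $r_\alpha$ obey a sum rule. The map $\eta\mapsto\sum_ic_iD_i\,(D_iJ\eta)/(D_iJ^2)$ on $H^{1,1}$ is self-adjoint for the form $J\eta\eta'$. It fixes $J$ and has eigenvalues $-\frac34r_\alpha$ on primitive classes. Its trace gives

$$\sum_\alpha r_\alpha=\frac43\Big(1-\sum_ic_i\frac{D_i^2J}{D_iJ^2}\Big).\tag{2.11}$$

Now form, from the parameters alone,

$$A=\sum_i|A_i|,\qquad \hat J=\frac1A\sum_ia_i|A_i|D_i,\qquad C=\frac{81}{32\sqrt2}\,\frac{\hat\xi\,|W_0|\,(\hat J^3)^{1/2}}{A}.\tag{2.12}$$

We call the data *balanced* if $\hat J$ is a Kähler class and $a_iD_i\hat J^2$ is independent of $i$. A single condensate on an ample divisor is always balanced.

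On the ray $J\propto\hat J$ all $x_i$ take a common value $x$. There $p_i=|A_i|/A=\omega_i/\Omega$ and $\mathcal V=\frac{\sqrt2}{3}x^{3/2}(\hat J^3)^{-1/2}$. The class equation reduces to

$$C=c(x)\equiv x^{5/2}(x+2)e^{-x},$$

and $c$ increases on $(0,x_+)$. The inequality in (2.7) splits into $x<x_+$ and $3r_{\max}\,x(x-2)<2(x-1)$. Hence **balanced data have a dS vacuum on this ray if and only if**

$$\boxed{\,c(\tfrac52)<C<c\big(\min\{x_+,x_r\}\big),\qquad x_r=\frac{3r_{\max}+1+\sqrt{9r_{\max}^2+1}}{3r_{\max}}\,}\tag{2.13}$$

with $x_r=\infty$ for $r_{\max}=0$.

For $h^{1,1}=1$ our $C$ equals that of [1], and $c(\frac52)\simeq3.65$, $c(x_+)\simeq3.89$ reproduce their window. The same window holds on any manifold with $r_{\max}\le0.40$. For larger $r_{\max}$ it shrinks, and it **closes at $r_{\max}=4/5$**, because a shape modulus becomes tachyonic.

## 3 Stabilization of the Kähler moduli at finite volume

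The window is only about $6\%$ wide, so corrections of order $\delta$ matter at realistic volumes. We now drop the expansion (2.2) and treat (2.1), with frozen $\phi$, exactly.

### 3.1 Separating the volume from the shape moduli

Fix a Kähler class $J=\sum_ic_iD_i$ with $c_i>0$. The divisors need not be ample or independent. In this section $\tau$, $\tau_i$ and $p_i$ denote the values at this class. We take

$$W=W_0+\sum_ip_i\,\Phi(T_i/\tau_i),\tag{3.1}$$

where $W_0$ is real and $\Phi(z)$ is a real linear combination of exponentials $e^{-xz}$. This has the form (2.1), with exponents $a_i=x/\tau_i$.

Choose $Q$-orthonormal primitive classes $\eta_\alpha$ that diagonalize $R$, and introduce holomorphic coordinates by

$$T=z\,\tau+\sum_\alpha y_\alpha J\eta_\alpha,\qquad z=\rho+i\theta,\qquad y_\alpha=v_\alpha+i\vartheta_\alpha .$$

Eq. (2.6), homogeneity of the volume and $\sum_ip_iu_i=\lambda$ give

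$$K=k(\rho)+\kappa(\rho)\sum_\alpha v_\alpha^2+O(y^3),\qquad W=w(z)+\frac12\Phi''(z)\sum_\alpha r_\alpha y_\alpha^2+O(y^3).\tag{3.2}$$

Here

$$k=-2\ln(\rho^{3/2}+\delta)+{\rm const},\qquad \kappa=\frac{1}{\rho^2(1+\delta\rho^{-3/2})},\qquad w=W_0+\Phi,$$

and $\delta$ is evaluated at $\rho=1$.

There are no terms linear in $y$. So $y=0$ is a consistent truncation, with potential

$$U(z)=e^k\Big(\frac{4|F|^2}{k''}-3|w|^2\Big),\qquad F=w'+\frac12k'w .\tag{3.3}$$

The shape modes decouple from each other at quadratic order, so consider one of them at $z=1$. Put $m=r\Phi''$, $m'=r\Phi'''$ and $f=F/k''$. Block inversion of the Kähler metric gives, to second order in $y$,

$$e^{-k}V=(1+\kappa v^2)\Big[\frac{4|F+\delta F|^2}{k''+\kappa''v^2}+\frac2\kappa\,|my+gv|^2-3\big|w+\tfrac12my^2\big|^2\Big],$$

with $\delta F=(\frac12m'+\frac14k'm)y^2+\frac12\kappa'wv^2$ and $g=\kappa w-2\kappa'f$. The cubic terms in (3.2) do not contribute at this order. Thus $V=U+e^k(Pv^2+\tilde P\vartheta^2)+\dots$, where

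$$\begin{aligned}P&=\frac{2(m+g)^2}{\kappa}+B+\kappa e^{-k}U+4f\kappa'w-4f^2\kappa'',\\ \tilde P&=\frac{2m^2}{\kappa}-B,\qquad B=4fm'+(2fk'-3w)\,m .\end{aligned}\tag{3.4}$$

These formulas hold at any vacuum energy. The intersection numbers enter them only through $r_\alpha$.

### 3.2 The Minkowski solution and its moduli masses

Normalize $w(1)=1$, and define

$$\nu=\sqrt{1-\delta/2},\qquad q=1-\nu,\qquad \sigma=\frac1{1+\delta}=\frac1{3-2\nu^2}.$$

At $\rho=1$,

$$k'=-3\sigma,\qquad k''=3\sigma^2\nu^2,\qquad k'''=-6\sigma^2\nu^2+\tfrac94\sigma^2\delta(6\sigma-1),$$

$$\kappa=\sigma,\qquad \kappa'=-\tfrac12\sigma(1+3\sigma),\qquad \kappa''=\tfrac34\sigma(1+\sigma+6\sigma^2).$$

We solve $U=0$ on the branch connected to the no-scale vacuum, which gives $f=-1/(2\sigma\nu)$. Stationarity requires $8fF'-4f^2k'''-6w'=0$, with $F'=\Phi''+\frac12k''+\frac12k'\Phi'$. The solution of these two equations is

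$$\Phi'(1)=\Phi_1\equiv\frac32\sigma q,\qquad \Phi''(1)=-\hat x\,\Phi_1,\qquad \hat x=\frac14+\frac{9\sigma}{4\nu}.\tag{3.5}$$

The number $\hat x$ is the exact counterpart of the value $5/2$ in [1]. The third derivative is still free, and we write $\Phi'''(1)=M\Phi_1$.

Now $g=-\sigma(3-\nu-\nu^2)/\nu$ and $B=-rb$, with $b=(\Phi_1/\nu)(2M/\sigma+3q\hat x)$. Eq. (3.4) becomes

$$\begin{aligned}P&=\frac{q(6\sigma+q)}{2\nu^2}+\frac{r\Phi_1}{\nu}\Big[\hat x(9-\nu-4\nu^2)-\frac{2M}{\sigma}\Big]+\frac{2(r\hat x\Phi_1)^2}{\sigma},\\ \tilde P&=rb+\frac{2(r\hat x\Phi_1)^2}{\sigma}.\end{aligned}\tag{3.6}$$

The canonical squared masses are $2Pm_{3/2}^2/\sigma$ and $2\tilde Pm_{3/2}^2/\sigma$.

For the volume multiplet write $U=e^k[P_0(\rho-1)^2+\tilde P_0\theta^2]+\dots$. Expanding (3.3) in $\theta$ gives

$$\tilde P_0=\Phi_1^2\Big[\frac{(2\hat x+3\sigma)^2}{3\sigma^2\nu^2}-3\Big]+b .\tag{3.7}$$

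At a Minkowski critical point of a one-field model, the sum rule of [15] states that $U_{z\bar z}=m_{3/2}^2(2K_{z\bar z}-3\partial_z\partial_{\bar z}\ln K_{z\bar z})$. Therefore

$$P_0+\tilde P_0=k''-\frac32(\ln k'')''=\frac{3\delta}{4}\Big[\frac{5+2\delta}{(1+\delta)^2}+\frac{3(5-\delta)}{(2-\delta)^2}\Big].\tag{3.8}$$

As $\delta\to0$,

$$(P_0,\tilde P_0,P,\tilde P)\simeq\frac{3\delta}{4}\Big(\frac{35}4-M,\;M,\;1+r(5-M),\;rM\Big).\tag{3.9}$$

A single condensate has $M\to25/4$, so $P\propto1-5r/4$. This agrees with the threshold $4/5$ found independently in section 2.3.

### 3.3 A sufficient condition independent of the geometry

Let $0<\delta\le1/5$. Then $\nu\ge0.948$, $q\le0.052$ and $X\equiv\hat x/\sigma\le2.674$. Moreover $\hat x$ decreases with $\delta$, from $5/2$ to $2.226\ldots$, so $20/9<\hat x<5/2$.

**The volume multiplet and the axions.** Suppose $0\le M\le\hat x^2$. Then $b>0$. The bracket in (3.7) is positive, so $\tilde P_0>0$. Also $\tilde P>0$ whenever $r>0$. From (3.7),

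$$\frac{\tilde P_0}{3\sigma^2q}\le q\Big[\frac{(X+\frac32)^2}{\nu^2}-\frac94\Big]+\frac{X^2+\frac32qX}{\nu}<8.66 .$$

From (3.8) and $\delta=2q(1+\nu)$,

$$\frac{P_0+\tilde P_0}{3\sigma^2q}=\frac{1+\nu}2\Big[5+2\delta+\frac{3(5-\delta)(1+\delta)^2}{(2-\delta)^2}\Big]\ge\Big(1-\frac\delta4\Big)\frac{35}{4}\Big(1+\frac\delta2\Big)\ge8.75 .$$

Hence $P_0>0$. Only the sign of $P$ remains.

**One condensate per divisor.** Eq. (3.5) is solved by

$$\Phi(z)=-\frac{\Phi_1}{\hat x}\,e^{-\hat x(z-1)},\qquad M=\hat x^2 .\tag{3.10}$$

With $t=r\hat x\Phi_1$,

$$P=\frac{q(6\sigma+q)}{2\nu^2}-\frac{L\,t}{\nu}+\frac{2t^2}{\sigma},\qquad L=\nu+3\nu^2+\frac9{2\nu}-\frac{15}2 .$$

On $[0.948,1]$ the function $L(\nu)$ is increasing, with $0<L\le1$.

If $r\le4/5$, then $t\le3\sigma q$. The first term exceeds the second, and $P>0$.

For arbitrary $r$, we have $P>0$ if the discriminant in $t$ is negative, that is, if $L^2<4q(6+q/\sigma)$. For $\delta\ge1/7$ we have $\nu\le0.9637$, and so $L^2<0.846<24q$. In this range the terms quadratic in the condensates remove the obstruction.

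**Two condensates per divisor.** Eq. (3.5) is also solved by

$$\Phi(z)=\Phi_1\Big[-\frac{5-\hat x}{4}\,e^{-4(z-1)}+\frac{4-\hat x}{5}\,e^{-5(z-1)}\Big].\tag{3.11}$$

The two ranks are in the ratio $5:4$, and the two prefactors have comparable size. Since $\Phi'''+9\Phi''+20\Phi'=0$, we get $M=9\hat x-20$. The range of $\hat x$ gives $0<M<\hat x$. The bracket in (3.6) is then at least $4\hat x-\frac{12}{5}\hat x>0$. All three terms of $P$ are non-negative and the first is positive, for every $r\ge0$.

We have shown that **(3.1) has an exact Minkowski vacuum at $J$, for any $h^{1,1}$ and any intersection numbers, in each of these cases:**

$$\boxed{\begin{array}{lll}\text{one condensate per divisor, (3.10):}&0<\delta\le\frac15,&r_{\max}\le\frac45;\\[2pt]\text{one condensate per divisor, (3.10):}&\frac17\le\delta\le\frac15,&\text{any }r_{\max};\\[2pt]\text{two condensates per divisor, (3.11):}&0<\delta\le\frac15,&\text{any }r_{\max}.\end{array}}\tag{3.12}$$

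If the $D_i$ span $H^{1,1}$, all $2h^{1,1}$ real fields are massive. By (3.9), the constant $4/5$ in the first line cannot be increased.

A non-degenerate minimum persists under small changes of all parameters. At the minimum,

$$\frac{\partial V}{\partial W_0}=e^k(4fk'-6)=6e^k\Big(\frac1\nu-1\Big)>0 .$$

Raising $W_0$ slightly therefore gives a **dS vacuum**, with arbitrarily small positive energy. The dS vacua fill an open set of complex parameters $(W_0,A_i)$, so the form (3.1) need not be imposed exactly.

For one condensate, (3.10) also gives the exact value of $C$ at which the vacuum turns from anti-de Sitter to dS:

$$C_0(\delta)=\frac94(1+\nu)(1+\delta)\,\hat x^{3/2}(\hat x+\Phi_1)\,e^{-\hat x}=c(\tfrac52)\Big(1+\frac{41}{40}\delta+\dots\Big).\tag{3.13}$$

At $\delta=0.07$ this is $3.90$, already beyond the upper end of the leading-order window.

### 3.4 de Sitter vacua for every $\chi<0$

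It remains to show that integer ranks suffice. Fix $\hat\xi>0$. Let $J_0=\sum_ic_iD_i$ be an integral Kähler class with $c_i>0$, and let $n_i=D_iJ_0^2$, a positive integer.

For (3.11), take ranks $5Nn_i$ and $4Nn_i$. Then $J=(20N/\pi)^{1/2}J_0$, and $\delta\le1/5$ for large $N$.

For (3.10), take ranks $Nn_i$. Then $J=(\hat xN/\pi)^{1/2}J_0$, and $\delta$ must solve

$$\delta\,\hat x(\delta)^{3/2}=\frac{3\hat\xi}{J_0^3}\Big(\frac{\pi}{N}\Big)^{3/2}.$$

The left side is continuous and vanishes at $\delta=0$. So there is a solution in $(0,1/5]$ for large $N$.

The condition $r_{\max}<4/5$ can be met on any manifold. Let $H$ be an ample divisor. Choose integral classes $E_1,\dots,E_{h^{1,1}}$ that sum to zero and span the solutions of $H^2E=0$. For large $l$ the classes $D_i=lH+E_i$ are ample, effective and linearly independent. With $J_0=H$, all $n_i$ are equal and $p_i=1/h^{1,1}$. Eq. (2.10) gives $r_{\max}=O(l^{-2})$.

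Thus, **on every Calabi–Yau threefold with $\chi<0$, for every string coupling and all large $N$, there is an open set of prefactors giving a dS vacuum in each of the following settings.**

- **(A)** One condensate on any ample divisor. Here $R=0$. All saxions are massive, and $h^{1,1}-1$ axions are exactly flat.
- **(B)** One condensate, of equal rank, on each of the $h^{1,1}$ divisors $lH+E_i$. All Kähler moduli are massive. This establishes the expectation of [1] with a superpotential of their form.
- **(C)** Two condensates on each member of any set of effective divisors that spans $H^{1,1}$ and has a Kähler class as a positive combination. All Kähler moduli are massive, and the Minkowski vacuum can be placed on any such rational ray. The divisors may be rigid and non-ample.

## 4 Inclusion of the dilaton and complex structure moduli: general analysis

We now let $\phi$ vary, with arbitrary $K_{c.s.}$ and arbitrary holomorphic $A_i(\phi)$. Block inversion of the full Kähler metric gives

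$$V=V_{\rm fr}(T;\phi)+e^K\big\|D_\phi W-K_{\phi\bar T}(K_{T\bar T})^{-1}D_TW\big\|^2 .\tag{4.1}$$

Here $V_{\rm fr}$ is the potential with $\phi$ treated as a parameter. The norm is defined by the $\phi\bar\phi$ block of the inverse metric, which is positive for $\delta<1/2$ [12]. The arguments below are of the standard decoupling type [18].

### 4.1 Stability at large volume

Use Kähler normal coordinates centred at $\phi_0$, in a gauge with $K_0=|\phi|^2+\dots$ and $W_0=1$. Then

$$DW_{\rm flux}=Z\phi+\bar\phi+\dots\equiv\mathcal M\phi+\dots,$$

with $Z$ symmetric. Let $z_I$ be the singular values of $Z$, which are the fermion masses in units of $m_{3/2}$. The real-linear map $\mathcal M$ has singular values $|z_I\pm1|$. We assume that the flux vacuum has no massless scalar:

$$\Delta\equiv\min_I|z_I-1|>0 .\tag{4.2}$$

The importance of this gap for Kähler uplifting was stressed in [19].

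After the scaling (2.2), and up to an overall power of $\epsilon$, the potential is smooth in $(T,\phi,\epsilon)$. At $\epsilon=0$ it equals $e^{K_0}\mathcal V^{-2}\|DW_{\rm flux}\|^2$, whose $\phi$-Hessian is positive by (4.2). The implicit function theorem solves $\partial_\phi V=0$ by a smooth function $\phi(T,\epsilon)=O(\epsilon)$.

On this solution the second term of (4.1) is $O(\epsilon^2)$. Hence $V(T,\phi(T,\epsilon))/\epsilon$ converges to $V_1(T)$, with two derivatives, on compact sets. The Hessian of this reduced potential is the Schur complement of the positive $\phi$-block in the full Hessian.

It follows that **every solution of (2.7) continues to a dS vacuum of the full theory for small $\epsilon$.** Conversely, suppose a family of dS minima converges to $\phi_0$ and to an interior point of the rescaled Kähler cone. For independent divisors, the limit then satisfies (2.7) with non-strict inequalities.

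By (3.9), the Hessians in (A), (B) and (C), divided by $\delta$, have positive definite limits. So $V_1$ has non-degenerate Minkowski minima in these settings, and dS minima nearby. The three existence statements therefore hold with all moduli dynamical, for any flux vacuum with $W_0\neq0$ that obeys (4.2).

### 4.2 Deviation from the supersymmetric minimum

The analysis of [1] left open whether the shift of $\phi$ grows with $h^{2,1}$, and how it depends on $A_i(\phi)$. Let $W_i=A_ie^{-a_iT_i}$. To second order in $(\phi,\epsilon)$, the $\phi$-dependent part of (4.1) is

$$\mathcal V^2V=\|\mathcal M\phi+\beta\|^2+2\,{\rm Re}(j\cdot\phi),$$

$$\beta=\partial\delta+\sum_iW_i\,\partial\ln A_i,\qquad j=\frac32\partial\delta+2\sum_ix_iW_i\,\partial\ln A_i .$$

The vector $j$ is the derivative of (2.3). In $\beta$, the term $\partial\delta$ is the sum of $-2\partial\delta$ from $K_\phi W$ and $+3\partial\delta$ from the mixing term in (4.1).

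The minimum lies at $\phi=-\mathcal M^{-1}\beta-(\mathcal M^T\mathcal M)^{-1}\bar j$. We have $\|\mathcal M^{-1}\|=1/\Delta$, $\|\partial\delta\|=3\delta/2$ and $|W_i|=3\delta|\omega_i|/8x_i$. In terms of the gauge-invariant norms $\Lambda_i=\|\partial\ln A_i+\partial K_0\|$,

$$\|\phi-\phi_0\|\le\frac{\delta}{\Delta}\Big(\frac32+\frac38\sum_i\frac{|\omega_i|\Lambda_i}{x_i}\Big)+\frac{\delta}{\Delta^2}\Big(\frac94+\frac34\sum_i|\omega_i|\Lambda_i\Big)+O(\delta^2).\tag{4.3}$$

The leading term contains no explicit Hodge number. It can depend on $h^{2,1}$ only through $\Delta$ and the $\Lambda_i$.

As a check, consider the Minkowski vacuum of the model of [1] with only $T$ and $S$. There $Z=0$, $\Delta=\Lambda=\omega=1$ and $x=5/2$. All contributions have the same sign, so the bound is attained and $\|\phi-\phi_0\|=4.65\,\delta$. With $s={\rm Re}\,S$, this is $|\delta s|/s=\frac{93}{20}\hat\xi/\mathcal V$, the magnitude found in [1].

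### 4.3 Stability at finite volume

The exact vacua of section 3 survive at fixed $\delta$ if the flux masses are large compared with $m_{3/2}$. Write $W_{\rm flux}=W^{(1)}+\mu W^{(2)}$. Here $W^{(1)}(\phi_0)=W_0$, while $W^{(2)}$ has a non-degenerate critical point at $\phi_0$ and vanishes there.

Set $\phi=\phi_0+\psi/\mu$. Then $\mu W^{(2)}\to0$ and $\mu\,\partial W^{(2)}\to\partial^2W^{(2)}\psi$ as $\mu\to\infty$. So (4.1) converges, with two derivatives on compact sets, to

$$V_{\rm fr}(T;\phi_0)+e^K\big\|\partial^2W^{(2)}\psi-h(T)\big\|^2$$

for a smooth function $h$. A non-degenerate minimum of $V_{\rm fr}$ gives a non-degenerate minimum of this limit, at the same energy. Every dS vacuum obtained from (3.12) therefore persists for large $\mu$.

## 5 Concrete examples

**The tetraquadric.** This hypersurface in $(\mathbb P^1)^4$ has $h^{1,1}=4$ and $\chi=-128$, and is not of swiss cheese type. Its K3 fibres satisfy $D_i^2=0$, and $D_iD_jD_k=2$ for distinct indices. Equal ranks and equal prefactors are balanced, with $\hat J^3=3a^3/4$.

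The sum rule (2.11) and permutation symmetry give $r_\alpha=4/9$, so $x_r=3$. The dS window is

$$c(\tfrac52)<C<45\sqrt3\,e^{-3}\simeq3.88 .$$

Its upper end is set by the shape moduli. By (3.12), exact vacua exist for all $\delta\le1/5$.

**The degree 18 hypersurface in $\mathbb P^4_{11169}$.** Take the section $E$ and the pull-back $L$ of a line in the base. Their intersections are $E^3=9$, $E^2L=-3$, $EL^2=1$ and $L^3=0$. The Kähler cone is $J\propto yE+3(y+1)L$ with $y>0$. Eq. (2.11) gives

$$r=\frac43\Big(y+\frac1{y+2}\Big),\qquad \frac{\tau_L}{\tau_E}=\frac{y^2+2y}{3}.$$

At large volume, balanced single condensates give a dS vacuum only for $y<(\sqrt{69}-7)/10\simeq0.13$.

Equal ranks correspond to $y=1$, where $r=16/9$ and $(p_E,p_L)=(\frac17,\frac67)$. The would-be vacuum is then tachyonic for every $C$ between $3.65$ and $3.89$. So the one-modulus window alone does not guarantee stability.

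The racetrack (3.11) stabilizes the same ray. With ranks $30$ and $24$ on each divisor, it gives $\tau_E=\tau_L=60/\pi$ and $\mathcal V\simeq92$. Since $\chi=-540$, the condition $\delta\le1/5$ holds for ${\rm Re}\,S\le9.2$.

## 6 Conclusions

We have replaced the sufficient condition of [1] by the necessary and sufficient condition (2.7), valid for any intersection form in the fixed-shape large volume limit. For balanced data it becomes the window (2.13), which depends on one new geometric number, $r_{\max}$.

At finite volume we found exact solutions and their spectra. The sufficient condition (3.12) involves no expansion in $\hat\xi/\mathcal V$ or in the condensates, and with two condensates per divisor it involves no stability condition on the geometry. Kähler uplifting therefore works, in the theory (2.1), on every Calabi–Yau threefold with $\chi<0$. The dilaton and complex structure moduli preserve these vacua under the hypotheses of section 4.

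These are statements about the supergravity (2.1), and three caveats separate them from string vacua.

- We have not shown that a given orientifold supports the required condensates, or that quantized fluxes reach the open sets of parameters. Tadpole cancellation bounds the ranks [10], so the large $N$ limit is formal on any fixed manifold. This is why the finite range in (3.12) is useful. Non-rigid divisors would also have to be rigidified.
- "Exact" refers to (2.1). Loop, warping and higher $\alpha'$ corrections are omitted, and they can compete with the higher orders in $\delta$ that we keep. Such corrections are a known difficulty for related constructions [20].
- The exponents at our vacua are of order $2$ to $5$, so higher non-perturbative terms are only numerically suppressed.

The remaining problem is to find global models that realize the data of (3.12). For the Kähler sector, the stability test in such a search is now the eigenvalue problem (2.10).
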